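# A Short Proof of the Characterization of Frames with the Subframe Property

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Casazza's description of the frames all of whose subfamilies are frame sequences. Once a Riesz basis has been selected from the frame in the right order, the description follows from a single uniform lower frame bound. An example shows that the basis cannot be chosen arbitrarily.

## 1. Introduction

A frame for a Hilbert space has the **subframe property** when each of its subfamilies is a frame for the closed subspace it generates. It is a **Riesz frame** when one pair of frame bounds serves for all the subfamilies. Christensen [5] defined Riesz frames and extracted a Riesz basis from each of them, and Casazza and Christensen [3] did the same assuming only the subframe property. Casazza [2, Theorem 3.2] then determined how the two classes differ. Apart from finitely many vectors, a frame with the subframe property is a Riesz frame perturbed within the span of finitely many basis vectors. Riesz frames were later characterized through the kernel of the synthesis operator [1], but we know of no other proof of Casazza's theorem.

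The argument in [2] takes a Riesz basis from [3] and then carries out three inductive constructions of subfamilies with no lower frame bound. Its converse direction rests on a separate classification of Riesz frames and on perturbation estimates. The proof below needs neither the constructions, the classification nor the estimates. It uses one uniformity statement, due to Casazza and Christensen [3, Proposition 2.3], which we reprove by a short Baire category argument. The projection argument in Lemma 2.1, and its use to produce a Riesz sequence, also come from [3]. The new point is that, when the basis is selected in a suitable order, the same uniform bound gives the entire decomposition. The converse reduces to the classical fact that finite rank perturbations preserve closed range.

Section 2 collects the elementary tools and Section 3 proves the theorem. Section 4, which is not needed for the proof, shows that the choice of basis matters and explains how the symbol $G^\perp$ in [2] must be read.

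## 2. Frame Sequences

Throughout, $H$ is a separable infinite dimensional Hilbert space and **span** means closed linear span. For a family $(f_i)$ in $H$ and a set $J$ of indices, put $H_J=\operatorname{span}(f_i)_{i\in J}$. The family $(f_i)_{i\in J}$ has **lower bound** $A>0$, respectively **upper bound** $B$, if the corresponding inequality holds in

$$
A\|x\|^2\le \sum_{i\in J}|\langle x,f_i\rangle|^2\le B\|x\|^2,\qquad x\in H_J. \tag{2.1}
$$

A family with both bounds is a **frame sequence**, and it is a **frame** for $H$ if also $H_J=H$. Inserting or deleting zero vectors does not affect (2.1).

A family with an upper bound has a bounded **synthesis operator** $T:\ell_2(J)\to H$, given by $Tc=\sum c_if_i$. If $T$ is bounded below, the family is a **Riesz sequence**. A Riesz sequence spanning $H$ is a **Riesz basis**. The **support** of a vector with respect to a Riesz basis is the set of indices of its nonzero coefficients.

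We use four standard facts about families with an upper bound.

**(a)** The family is a frame sequence if and only if $T$ has closed range (cf. [4]). Indeed, a lower bound exists exactly when $T^*$ is bounded below on $H_J=(\ker T^*)^\perp$.

**(b)** A finite linearly independent family with lower bound $A$ satisfies $\|\sum c_if_i\|^2\ge A\sum|c_i|^2$. This is the identity $\|T^{-1}\|=\|(T^*)^{-1}\|$ for the bijection $T:\ell_2(J)\to H_J$.

**(c)** A Riesz sequence remains one after adjoining finitely many vectors that are linearly independent modulo its span. The new synthesis operator is again injective with closed range.

**(d)** If $U$ is an isomorphism of $H$ and $(f_i)_{i\in J}$ has bounds $A,B$, then $(Uf_i)_{i\in J}$ has bounds $A\|U^{-1}\|^{-2}$ and $B\|U\|^2$. To see this, apply (2.1) to $V^*x$, where $V:H_J\to UH_J$ is the restriction of $U$.

Each direction of the theorem needs one further observation.

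**Lemma 2.1.** *Let $(f_i)_{i\in S}$ have lower bound $A$, and let $P$ be an orthogonal projection with $Pf_i\in H_S$ for all $i\in S$. Then $(Pf_i)_{i\in S}$ has lower bound $A$.*

*Proof.* If $x\in\operatorname{span}(Pf_i)_{i\in S}$, then $x\in H_S$ and $\langle x,Pf_i\rangle=\langle x,f_i\rangle$ for all $i$. ∎

**Lemma 2.2.** *Let $T,T'$ be bounded operators between Hilbert spaces such that $T-T'$ has finite rank. If $T'$ has closed range, then so does $T$.*

*Proof.* The subspace $Z=\ker(T-T')$ is closed and has finite codimension, so the larger subspace $Z+\ker T'$ is closed. Since $T'$ induces an isomorphism from the quotient by its kernel onto its range, $T'(Z)$ is closed. The range of $T$ is $T'(Z)+T(Z^\perp)$, the sum of a closed subspace and a finite dimensional one. ∎

## 3. The Structure of Frames with the Subframe Property

We begin with the uniformity statement, which was proved in [3] by an inductive construction.

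**Proposition 3.1 (Casazza and Christensen).** *Let $(f_i)_{i=1}^\infty$ be a frame with the subframe property. There are $A>0$, $N\in\mathbb N$ and $F\subset\{1,\dots,N\}$ such that $(f_i)_{i\in F\cup J}$ has lower bound $A$ for every $J\subset\{N+1,N+2,\dots\}$.*

*Proof.* Regard the subsets of $\mathbb N$ as points of the compact metric space $\{0,1\}^{\mathbb N}$. For $r\in\mathbb N$, let $\mathcal C_r$ consist of the sets $S$ for which $(f_i)_{i\in S}$ has lower bound $1/r$. If $S\notin\mathcal C_r$, some $x\in H_S$ satisfies

$$
\sum_{i\in S}|\langle x,f_i\rangle|^2<\frac1r\|x\|^2 .
$$

Both sides are continuous in $x$, so we may take $x$ to be a finite linear combination of the $f_i$, $i\in S$. For large $p$ we then have $x\in H_{S\cap\{1,\dots,p\}}$, and the inequality survives when $\sum_{i>p}|\langle x,f_i\rangle|^2$ is added to its left side. The same $x$ therefore excludes from $\mathcal C_r$ every set that agrees with $S$ on $\{1,\dots,p\}$. Thus $\mathcal C_r$ is closed.

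By hypothesis the $\mathcal C_r$ cover $\{0,1\}^{\mathbb N}$. By Baire's theorem, one of them contains a basic open set $\{S:S\cap\{1,\dots,N\}=F\}$. ∎

We can now prove the characterization. The space called $G'$ below is written $G^\perp$ in [2], where the proof first makes $(g_i)$ orthonormal by an isomorphism (see Example 4.2).

**Theorem 3.2 (Casazza).** *Let $(f_i)_{i=1}^\infty$ be a frame for $H$. The following conditions are equivalent.*

*(1) The frame has the subframe property.*

*(2) The frame splits into a Riesz basis $(g_i)_{i=1}^\infty$ for $H$, a finite or infinite family $(h_i)_{i\in\Gamma}$, and a finite family $(k_i)_{i=1}^n$, with the following properties. For some $m\in\mathbb N$ we have $h_i=h_i^1+h_i^2$, where*

$$
h_i^2\in G=\operatorname{span}(g_j)_{j\le m},\qquad h_i^1\in G'=\operatorname{span}(g_j)_{j>m},
$$

*and*

- *(i) each $k_i$ has infinite support with respect to $(g_j)$;*
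- *(ii) $\sum_{i\in\Gamma}\|h_i^2\|^2<\infty$;*
- *(iii) $((g_i)_{i=1}^\infty,(h_i^1)_{i\in\Gamma})$ is a Riesz frame for $H$.*

*Moreover, the splitting can be chosen so that every $h_i$ has finite support.*

*Proof.* $(1)\Rightarrow(2)$. Take $A,N,F$ from Proposition 3.1 and put $\Omega=\{N+1,N+2,\dots\}$. We select basis vectors from $F\cup\Omega$ first, and use the remaining indices only to complete the basis.

**Step I.** *The frame contains a Riesz basis $(g_j)_{j=1}^\infty$ with a subfamily $(f_j)_{j\in K}$, $K\subset F\cup\Omega$, such that*

$$
\text{each } f_i \text{ with } i\in F\cup\Omega \text{ is a finite linear combination of } (f_j)_{j\in K}. \tag{3.1}
$$

Let $Q$ be the orthogonal projection onto $H_F^\perp$. Let $L$ be the set of $i\in\Omega$ for which $Qf_i$ is not a linear combination of the $Qf_j$ with $N<j<i$. Choose $F_0\subset F$ indexing a basis of $H_F$, and put $K=F_0\cup L$. Then (3.1) holds, and $(Qf_i)_{i\in L}$ is linearly independent.

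For finite $J\subset L$, Lemma 2.1 applies to $Q$ and $S=F\cup J$, because $f_i-Qf_i\in H_F$. Since $Q$ vanishes on $H_F$, it shows that $(Qf_i)_{i\in J}$ has lower bound $A$. By (b),

$$
\Big\|y+\sum_{i\in L}c_if_i\Big\|^2\ge\Big\|\sum_{i\in L}c_iQf_i\Big\|^2\ge A\sum_{i\in L}|c_i|^2,\qquad y\in H_F,
$$

first for finitely supported $c$ and then, by continuity, for all $c\in\ell_2(L)$. So $(f_i)_{i\in L}$ is a Riesz sequence and $H_L\cap H_F=\{0\}$. By (c), $(f_i)_{i\in K}$ is a Riesz sequence.

The vectors $f_1,\dots,f_N$ span $H$ modulo $H_K$. By (c) again, adjoining some of them to $(f_i)_{i\in K}$ gives a Riesz basis for $H$, which we enumerate as $(g_j)_{j=1}^\infty$.

**Step II.** *The splitting, and properties (i) and (ii).*

By (d), applying an isomorphism of $H$ to the frame preserves condition (2), Step I and, with a new value of $A$, the conclusion of Proposition 3.1. We may therefore assume that $(g_j)$ is orthonormal. Let $B$ be an upper bound for the frame.

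Let the $k_i$ be the frame vectors of infinite support. By (3.1) there are at most $N$ of them. Let $h_i=f_i$, $i\in\Gamma$, be the other frame vectors not selected for the basis.

Choose $m$ so large that $G=\operatorname{span}(g_j)_{j\le m}$ contains every finitely supported vector among $f_1,\dots,f_N$. By (3.1), this includes all $f_i$ with $i\in F$. Let $P$ be the orthogonal projection onto $G'=G^\perp$, and set $h_i^1=Ph_i$ and $h_i^2=h_i-Ph_i$. Property (i) holds by definition, and (ii) holds because

$$
\sum_{i\in\Gamma}\|h_i^2\|^2=\sum_{j=1}^m\sum_{i\in\Gamma}|\langle g_j,h_i\rangle|^2\le mB .
$$

**Step III.** *Property (iii).*

Fix $J\subset\Omega$, and put

$$
M=\{i\in\Omega:f_i\in G\},\qquad S=F\cup M\cup J .
$$

By Proposition 3.1, $(f_i)_{i\in S}$ has lower bound $A$. Each $f_j$ with $j\in K$ is a basis vector, so it lies in $G$ or in $G^\perp$. For $i\in S$, (3.1) thus shows that $f_i-Pf_i$ is a combination of those $f_j$, $j\in K$, which lie in $G$. Their indices belong to $F\cup M$, so $Pf_i\in H_S$ and Lemma 2.1 applies. Since $Pf_i=0$ for $i\in F\cup M$, we conclude that

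$$
(Pf_i)_{i\in J}\text{ has lower bound }A\text{ for every }J\subset\Omega. \tag{3.2}
$$

These families also have upper bound $B$.

By the choice of $m$, any $g_j$ or $h_i$ that lies outside $G$ has its frame index in $\Omega$. Hence, up to zero vectors, every subfamily of $((g_i),(h_i^1))$ consists of some of $g_1,\dots,g_m$ together with a family of the form (3.2). The two parts are orthogonal to each other, so the subfamily has bounds $\min(1,A)$ and $\max(1,B)$. This proves (iii).

$(2)\Rightarrow(1)$. Form $(f_i')$ from $(f_i)$ by keeping each $g_i$, replacing each $h_i$ by $h_i^1$, and replacing each $k_i$ by $0$. Given $J\subset\mathbb N$, let $T$ and $T'$ be the synthesis operators of $(f_i)_{i\in J}$ and $(f_i')_{i\in J}$. By (iii) and (a), $T'$ has closed range. The range of $T-T'$ lies in the finite dimensional space $G+\operatorname{span}(k_i)_{i=1}^n$. By Lemma 2.2, $T$ has closed range, so $(f_i)_{i\in J}$ is a frame sequence by (a). ∎

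## 4. The Choice of Basis and Complement

The first example shows that some care in Step I is unavoidable.

**Example 4.1.** Let $(e_i)$ be an orthonormal basis, let $k$ have infinite support with respect to it, and consider the frame

$$
\big((e_i)_{i=1}^\infty,\ (2^{-i}k)_{i=1}^\infty\big).
$$

Replacing the multiples of $k$ by $0$ changes the synthesis operator of any subfamily by an operator of rank at most one. So the frame has the subframe property, by Lemma 2.2. Yet infinitely many of its vectors have infinite support with respect to $(e_i)$.

Thus Step I of the proof of $(1)\Rightarrow(2)$ in [2], and the last remark of Section 3 there, do not hold for an arbitrary Riesz basis in the frame. The theorem is unaffected, since it asks only for one suitable basis. Here we obtain one by replacing an $e_j$ with $\langle k,e_j\rangle\ne0$ by $k/2$. Then $e_j$ is the only frame vector of infinite support.

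The second example shows that $G^\perp$ in [2] has to mean $G'$, as it does in the proof given there. If it is taken in the original inner product of $H$, the implication $(1)\Rightarrow(2)$ is false.

**Example 4.2.** Let $u_i=e_i+2^{-i}e_1$. The operator $e_i\mapsto2^{-i}e_1$ has norm less than one, so $(u_i)$ is a Riesz basis. Also $\langle u_i,u_j\rangle>0$ for all $i,j$. The frame

$$
\big((u_i)_{i=1}^\infty,\ (2u_i)_{i=1}^\infty,\ (2^{-i}u_1)_{i=1}^\infty\big)
$$

has the subframe property, since each subfamily contains a Riesz basis for its span. It is not a Riesz frame, since it contains nonzero vectors of arbitrarily small norm. Any Riesz basis for $H$ selected from it consists of one multiple of each $u_i$. So there are no vectors $k_i$, and allowing $G=\{0\}$ would not give (iii).

Now let $G$ be spanned by $m\ge1$ of the basis vectors, let $R$ be the orthogonal projection onto $G$, and suppose that $h_i^1=h_i-Rh_i$. We have $Ru_i\ne0$ for all $i$, and $Ru_i\to0$ because $u_i\to0$ weakly. For $i\ge2$, the family in (iii) contains a pair

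$$
au_i,\qquad b(u_i-Ru_i),\qquad\text{where }\{a,b\}=\{1,2\}.
$$

Testing (2.1) on $x=Ru_i$ shows that any lower bound for this pair is at most $4\|Ru_i\|^2$. Hence (iii) fails.

There is nevertheless a version of Theorem 3.2 with the orthogonal complement in the original inner product, provided the basis vectors outside $G$ are projected as well. Given the splitting in (2), let $R$ be the orthogonal projection onto $G$. The operator equal to the identity on $G$ and to $I-R$ on $G'$ is an isomorphism of $H$. By (d), property (iii) is therefore equivalent to

$$
\big((g_i)_{i\le m},\ ((I-R)g_i)_{i>m},\ ((I-R)h_i)_{i\in\Gamma}\big)
$$

being a Riesz frame. Our proof of $(2)\Rightarrow(1)$ does not use the location of $h_i^1$, so that implication holds under either reading of $G^\perp$.
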